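\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\OM}{\Omega}
\newcommand{\sph}{{\mathbf S^1}}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\del}{\partial}
\newcommand{\dba}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\ii}{\mathrm i}
\newcommand{\BR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Source uniqueness from data on an arc]{An elementary proof of source uniqueness in two dimensional radiative transport from data on an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30; Secondary 44A12}
\keywords{Radiative transport, inverse source problem, partial data, moments}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fujiwara, Sadiq and Tamasan: in a planar medium whose scattering kernel is a trigonometric polynomial in the angle, the radiation leaving through a boundary arc determines an isotropic source in the convex hull of that arc. The proof integrates the transport equation against monomials that vanish on the chord of the arc. It uses only calculus, elementary Fourier series and the Weierstrass approximation theorem. It is constructive, and it applies to integrable sources and bounded coefficients.
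\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded, strictly convex domain $\OM\subset\BR^2$, filled with a medium of known attenuation $a$ and scattering kernel $k$. With no illumination from outside, an isotropic source $f$ produces a stationary particle density $u$ governed by
\begin{equation}\label{transport}
\begin{aligned}
&\btheta\cdot\nabla u(z,\btheta)+a(z)u(z,\btheta)=f(z)+[Ku](z,\btheta),\quad (z,\btheta)\in\OM\times\sph,\\
&u|_{\Gamma_-}=0.
\end{aligned}
\end{equation}
Here $\btheta=(\cos\theta,\sin\theta)$, the set $\Gamma_-\subset\del\OM\times\sph$ consists of the inward directions, and
\[
[Ku](z,\btheta)=\int_\sph k(z,\btheta\cdot\btheta')\,u(z,\btheta')\,d\btheta',
\]
where the circle has total measure one. The kernel is assumed to have the form
\begin{equation}\label{kernel}
k(z,\cos\theta)=k_0(z)+2\sum_{n=1}^M k_{-n}(z)\cos(n\theta).
\end{equation}

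Given an arc $\Lambda\subset\del\OM$, let $\Lambda_+\subset\Lambda\times\sph$ be the set of outward directions over it. The inverse problem is to find $f$ from
\[
g=u|_{\Lambda_+}.
\]
Fujiwara, Sadiq and Tamasan \cite[Theorem 4.1]{FST} showed that $g$ determines $f$ in the convex hull $\OM^+$ of $\Lambda$. They assume that $a,k_0,\dots,k_{-M}\in C^2(\ol\OM)$ are real, that \eqref{transport} is well posed, and that $f$ is real and of class $W^{2,p}$ with $p>4$.

Their proof, the only one we know, begins with a regularity theory for \eqref{transport} based on singular integrals. An integrating factor then turns the high angular modes of $u$ into an $A$-analytic map in the sense of Bukhgeim \cite{Bukhgeim}. This map is recovered from a characterization of the traces of such maps, an integral equation involving the finite Hilbert transform, and Bukhgeim's Cauchy formula. The low modes need a second argument, with $M$ Cauchy problems for $\dba$ and the Cauchy--Pompeiu and Sokhotski--Plemelj formulas.

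Theorem \ref{main} below contains their theorem. Of the tools just listed its proof keeps only the integrating factor, which we construct in a few lines. We place the chord of $\Lambda$ on the line $y=0$ and integrate the equation against $x^jy^{\ell+1}$. These monomials vanish on the chord, so the unknown values of $u$ there never appear. What remains is a recursion for the moments of the solution, which is solved by dividing by $\sin\theta$. The same step handles high and low modes, and it needs no regularity theory.

Several of the ideas are borrowed. The integrating factor goes back to Natterer \cite{Natterer}; see also Finch \cite{Finch}. Using it to pass one-sided vanishing of Fourier modes from a right hand side to a solution is the method of Salo and Uhlmann \cite{SU} and of Paternain, Salo and Uhlmann \cite{PSU}, for data on the whole boundary. Induction on moments is the idea of Strichartz's proof of the support theorem for the Radon transform \cite{Strichartz}, which Boman \cite{Boman} extended to a class of weights. The form \eqref{kernel} was exploited for full data in \cite{FSTfull} and by Bal and Monard \cite{BM}. The contribution of this note is Proposition \ref{key}, in which moments give the one-sided vanishing from data on an arc.

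Among other results with partial data, \cite{FSTarc} treats the case $k=0$, and Hubenthal \cite{Hubenthal} treats generic coefficients under an a priori restriction on the support of the source. The recent preprints \cite{LocalLens,TwoLocal}, which we know only in excerpts, contain local results in geodesic tensor tomography. None of these works is used below.

\section{Remarks on solutions of the forward problem}\label{Sec:forward}

Let $a$ and $k$ be bounded, and let $f\in L^1(\OM)$. By a \emph{solution} of \eqref{transport} we mean a function $u\in L^1(\OM\times\sph)$ that satisfies its usual integral form
\begin{equation}\label{integral}
u(z,\btheta)=\int_0^{\tau(z,\btheta)}e^{-\int_0^t a(z-s\btheta)ds}\,F(z-t\btheta,\btheta)\,dt,\qquad F:=f+Ku,
\end{equation}
where $\tau(z,\btheta)$ is the distance from $z$ to $\del\OM$ in the direction $-\btheta$. The $L^p$ solutions of \cite{FST} are solutions in this sense.

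By Fubini's theorem, for almost every $\btheta$ the function $F(\cdot,\btheta)$ is integrable on almost every chord of $\OM$ with direction $\btheta$. On such a chord, \eqref{integral} says that $u$ is absolutely continuous, vanishes at the entry point, and satisfies $\btheta\cdot\nabla u+au=F$. If the exit point lies on $\Lambda$, then $g$ is the value of $u$ there. We need nothing more about the forward problem.

Working at this level of regularity also avoids a difficulty. The argument of \cite{FST} uses $u\in C^{1,\mu}(\ol\OM\times\sph)$, which can fail when the source does not vanish at the boundary. In the unit disk with $a=k=0$ and $f=1$, the solution is
\[
u(z,\btheta)=z\cdot\btheta+\sqrt{1-(z\cdot\btheta^\perp)^2},\qquad \btheta^\perp=(-\sin\theta,\cos\theta),
\]
and its gradient is unbounded.

\section{Ingredients from Fourier series}

For an integrable function $w$ of $\btheta$, or of $(z,\btheta)$, let $w_n=\int_\sph w\,e^{-\ii n\theta}d\btheta$ be its $n$-th angular mode. For an integer $m$ we write
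\[
w\in\A_m\quad\text{if}\quad w_n=0\ \text{ for all } n<m.
\]
Multiplication by $\cos\theta$ or $\sin\theta$ maps $\A_{m+1}$ into $\A_m$. The first lemma is a converse.

\begin{lemma}\label{division}
If $w\in L^1(\sph)$ and $w\sin\theta\in\A_m$, then $w\in\A_{m+1}$.
\end{lemma}

\begin{proof}
For $n\le m$ we have $w_{n-2}-w_n=2\ii\,(w\sin\theta)_{n-1}=0$. Thus $w_n=w_{n-2}=w_{n-4}=\cdots$, and this sequence tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

The second lemma supplies the known integrating factor \cite{Natterer,Finch}. We write $z=(x,y)$, $\del=(\del_x-\ii\del_y)/2$ and $\dba=(\del_x+\ii\del_y)/2$, so that
\begin{equation}\label{dbar}
\btheta\cdot\nabla=e^{-\ii\theta}\dba+e^{\ii\theta}\del,\qquad
2e^{-\ii\theta}\dba=\btheta\cdot\nabla+\ii\,\btheta^\perp\cdot\nabla.
\end{equation}

\begin{lemma}\label{factor}
Let $a\in C^2(\ol\OM)$. There is a function $h$, continuous on $\ol\OM\times\sph$ together with its gradient in $z$, such that $\btheta\cdot\nabla h=a$ and multiplication by $e^{h}$ or $e^{-h}$ preserves every $\A_m$.
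\end{lemma}

\begin{proof}
Extend $a$ to a compactly supported $C^2$ function on $\BR^2$, and set
\[
b(z,\btheta)=\int_0^\infty\big[a(z-t\btheta)-a(z+t\btheta)\big]dt,\qquad
h(z,\btheta)=\sum_{n\ge1}b_n(z)e^{\ii n\theta}.
\]
Then $b$ is $C^2$, $b_0=0$, and $\btheta\cdot\nabla b=2a$. Since $\del_\theta b$ and $\del_\theta\nabla b$ are bounded on $\ol\OM\times\sph$, the series for $h$ and $\nabla h$ converge uniformly there, by the Bessel and Cauchy--Schwarz inequalities. In particular $e^{\pm h}$ are uniform limits of polynomials in $e^{\ii\theta}$, so they preserve $\A_m$.

By \eqref{dbar} and $b_0=0$,
\[
\btheta\cdot\nabla h=\dba b_1+\sum_{n\ge1}\big(\dba b_{n+1}+\del b_{n-1}\big)e^{\ii n\theta}=\dba b_1,
\]
because the coefficients in the sum are the positive modes of $\btheta\cdot\nabla b=2a(z)$. By \eqref{dbar} again,
\[
2\dba b_1=2a+\ii\int_\sph\btheta^\perp\cdot\nabla b\,d\btheta.
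\]
The last integral vanishes, since $\btheta^\perp\cdot\nabla a(z\pm t\btheta)=\pm t^{-1}\del_\theta[a(z\pm t\btheta)]$ has mean zero for each $t>0$.
\end{proof}

\section{Determination in $\OM^+$ of an integrable isotropic source $f$}\label{Sec:main}

Choose coordinates so that the endpoints of $\Lambda$ lie on the line $y=0$ and the rest of $\Lambda$ lies above it. (If $\Lambda$ closes up to the whole boundary, take this line below $\OM$.) Up to its boundary, the convex hull of $\Lambda$ is then $\OM^+=\OM\cap\{y>0\}$, and
\[
\del\OM^+\subset\Lambda\cup\{y=0\}.
\]
From now on, for functions of $(z,\btheta)$, membership in $\A_m$ refers to their restriction to $\OM^+\times\sph$.

\begin{prop}\label{key}
Let $a\in C^2(\ol\OM)$, let $u$ be a solution of \eqref{transport} with $u|_{\Lambda_+}=0$, and let $F=f+Ku$. If $F\in\A_m$, then $u\in\A_{m+1}$.
\end{prop}

\begin{proof}
Put $v=e^hu$, with $h$ from Lemma \ref{factor}. Then $\btheta\cdot\nabla v=e^hF\in\A_m$.

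Let $P=x^jy^{\ell+1}$ with $j,\ell\ge0$. The function $v$ vanishes on $\Lambda$ in both inward and outward directions, and $P$ vanishes on $y=0$. So, for almost every $\btheta$, the product $Pv$ vanishes at both ends of almost every chord of $\OM^+$ with direction $\btheta$. Integrating $\btheta\cdot\nabla(Pv)$ over these chords gives
\begin{equation}\label{green}
\int_{\OM^+}e^h\big(u\;\btheta\cdot\nabla P+PF\big)\,dxdy=0\qquad\text{for a.e. }\btheta.
\end{equation}
In terms of the moments $V^{j,\ell}(\btheta)=\int_{\OM^+}x^jy^\ell\,v(z,\btheta)\,dxdy$, which belong to $L^1(\sph)$, this reads
\begin{equation}\label{recursion}
(\ell+1)\,V^{j,\ell}\sin\theta=-j\,V^{j-1,\ell+1}\cos\theta-\int_{\OM^+}x^jy^{\ell+1}e^hF\,dxdy.
\end{equation}

We show by induction on $j$ that $V^{j,\ell}\in\A_{m+1}$ for all $\ell\geq0$. The last term of \eqref{recursion} lies in $\A_m$, because $e^hF$ does. The term before it is absent for $j=0$, and lies in $\A_m$ for $j\ge1$ by the induction hypothesis. Hence $V^{j,\ell}\sin\theta\in\A_m$, and Lemma \ref{division} gives $V^{j,\ell}\in\A_{m+1}$.

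Thus, for $n\le m$, the function $v_n\in L^1(\OM^+)$ integrates to zero against every polynomial. By the Weierstrass theorem, $v_n=0$. Therefore $v\in\A_{m+1}$, and so $u=e^{-h}v\in\A_{m+1}$.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be a boundary arc of a bounded, strictly convex domain $\OM\subset\BR^2$, with convex hull $\OM^+$. Let $a\in C^2(\ol\OM)$ and $k_0,\dots,k_{-M}\in L^\infty(\OM)$ be known real functions, and let $k$ be given by \eqref{kernel}. If $u$ solves \eqref{transport} with a source $f\in L^1(\OM)$, then $u|_{\Lambda_+}$ uniquely determines $f$ in $\OM^+$ and $u$ in $\OM^+\times\sph$.
\end{theorem}

\begin{proof}
By linearity it suffices to show that $u|_{\Lambda_+}=0$ forces $u=0$ and $f=0$ over $\OM^+$. By \eqref{kernel},
\[
(Ku)_n=k_{-|n|}\,u_n\ \text{ for } |n|\le M,\qquad (Ku)_n=0\ \text{ for } |n|>M.
\]
Since $f$ does not depend on $\btheta$, it follows that $F=f+Ku\in\A_{-M}$.

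Suppose that $F\in\A_m$ for some $m<0$. Proposition \ref{key} gives $u\in\A_{m+1}$, hence $Ku\in\A_{m+1}$. As $f\in\A_0\subset\A_{m+1}$, we get $F\in\A_{m+1}$. After $M$ such steps $F\in\A_0$, and one more application of the proposition yields $u\in\A_1$.

The conjugate $\ol u$ solves \eqref{transport} with source $\ol f$ and vanishes on $\Lambda_+$, so $\ol u\in\A_1$ as well. Thus all modes of $u$ vanish in $\OM^+$. Hence $u=0$ in $\OM^+\times\sph$, and \eqref{transport} gives $f=0$ in $\OM^+$.
\end{proof}

The equalities above hold almost everywhere. Under the hypotheses of \cite[Theorem 4.1]{FST} the source is continuous, so it is determined at every point of $\OM^+$. This completes the proof of that theorem. The rest of the note records two by-products.

\subsection*{Reconstruction procedure}
Assume that $u$ is real and square integrable, as it is in \cite{FST}. For general data $g$, the integration over chords leaves a boundary term, and \eqref{recursion} becomes $(\ell+1)V^{j,\ell}\sin\theta=R^{j,\ell}$, with
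\[
R^{j,\ell}=\int_{\Lambda\cap\{\nu\cdot\btheta>0\}}x^jy^{\ell+1}e^hg\,(\nu\cdot\btheta)\,ds
-jV^{j-1,\ell+1}\cos\theta-\int_{\OM^+}x^jy^{\ell+1}e^hF\,dxdy.
\]
Here $\nu$ is the outer unit normal and $ds$ is arc length. Carry out the following steps for $m=-M,\dots,0$ in turn. At the start of each round the modes $F_n$ with $n<m$ are known; in the first round they are zero.
\begin{enumerate}
\item Compute $(e^hF)_n=\sum_{r\ge0}(e^h)_rF_{n-r}$ for $n<m$.
\item For $j=0,1,2,\dots$ successively, and all $\ell\ge0$, compute $R^{j,\ell}_n$ for $n<m$ and then, telescoping as in Lemma \ref{division},
\[
V^{j,\ell}_n=-\frac{2\ii}{\ell+1}\sum_{r\ge0}R^{j,\ell}_{n-1-2r},\qquad n\le m.
\]
\item These numbers are the moments of $v_n$. Recover $v_n$, $n\le m$, from its expansion in orthonormal polynomials of $L^2(\OM^+)$.
\item Compute $u_n=\sum_{r\ge0}(e^{-h})_rv_{n-r}$ for $n\le m$. If $m<0$, set $F_m=k_mu_m$.
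\end{enumerate}
Finally, the zeroth mode of \eqref{transport} gives $f=2\re(\del u_{-1})+(a-k_0)u_0$ in $\OM^+$, in the sense of distributions. The procedure is exact, but we make no claim about its numerical stability.

\section{Discontinuous attenuation}

The numerical experiments in \cite{FST} use a discontinuous source and, in one case, a discontinuous attenuation. Such sources are covered by Theorem \ref{main}, and such attenuations by a limiting argument.

\begin{theorem}
Theorem \ref{main} remains true for real $a\in L^\infty(\OM)$.
\end{theorem}

\begin{proof}
The smoothness of $a$ was used only to find $h$ such that $e^{\pm h}$ are bounded, preserve every $\A_m$, and \eqref{green} holds. We obtain such an $h$ as a limit.

Extend $a$ by zero, let $a^\epsilon$, $0<\epsilon<1$, be its mollifications, and define $b^\epsilon$ and $h^\epsilon$ from $a^\epsilon$ as in the proof of Lemma \ref{factor}. Since $b^\epsilon$ is real with mean zero, $2\re h^\epsilon=b^\epsilon$. Hence $e^{\pm h^\epsilon}$ are bounded uniformly in $\epsilon$. By the Bessel and Minkowski inequalities,
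\[
\|h^\epsilon-h^\delta\|_{L^2(\OM\times\sph)}\le\|b^\epsilon-b^\delta\|_{L^2(\OM\times\sph)}\le C\|a^\epsilon-a^\delta\|_{L^2(\BR^2)}.
\]
So, along a sequence $\epsilon\to0$, we have $a^\epsilon\to a$ and $h^\epsilon\to h$ almost everywhere, for some function $h$. By dominated convergence, $e^{\pm h^\epsilon}w\to e^{\pm h}w$ in $L^1$ for every $w\in L^1(\OM^+\times\sph)$. Since $\A_m$ is closed in $L^1$, the bounded functions $e^{\pm h}$ preserve it.

Finally, $\btheta\cdot\nabla u+a^\epsilon u=F+(a^\epsilon-a)u$. Therefore \eqref{green} holds with $h^\epsilon$ in place of $h$ and $F+(a^\epsilon-a)u$ in place of $F$. The integrands converge in $L^1(\OM^+\times\sph)$, and \eqref{green} follows for $h$.
\end{proof}

The finiteness of $M$ is what starts the induction in the proof of Theorem \ref{main}. Kernels with infinitely many modes, such as the Henyey--Greenstein kernel tested numerically in \cite{FST}, are covered neither by their theorem nor by ours.

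\end{document}
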